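\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\hh}{[[\hbar]]}
\newcommand{\ee}{\mathbf e}
\newcommand{\ho}{\hat\omega}
\newcommand{\olog}{\omega^{\log}}
\newcommand{\Ltop}{L^{\mathrm{top}}}
\newcommand{\Llog}{L^{\log}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{Difference systems reconstructed by the topological recursion: a classification}
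\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines which systems $\Psi(x+\hbar)=L(x;\hbar)\Psi(x)$ or $\Psi(e^\hbar x)=L(x;\hbar)\Psi(x)$ have determinantal correlation functions equal to the Eynard--Orantin differentials of their spectral curve. Marchal proved this equality for one $2\times2$ system attached to $\PP^1$, and suggested that it might hold for a wide class of rational systems. We work in any rank, with irreducible spectral curves whose branchpoints are regular. Up to conjugation, the rational systems with this property correspond bijectively to the genus $0$ curves on which $e^y$ has zeros and poles only above the fixed points of the shift. For the additive shift in rank two, only Marchal's system and its rescaled iterates remain. For the logarithmic topological recursion, every genus $0$ curve occurs exactly once. Under mild assumptions on the curve we also give a necessary and sufficient test on $L$. We apply it to the formal solutions of the difference Schlesinger equations.
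\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General context}

Determinantal formulas attach correlation functions $W_n$ to a formal WKB solution of a linear differential system \cite{BE09,BBE}. For systems ``of topological type'', the topological recursion \cite{EO} computes the $\hbar$-expansion of these functions from the spectral curve alone. Marchal \cite{M} carried the formulas over to difference systems. His main theorem says that the correlation functions of
\begin{equation}\label{P1}
\Psi(x+\hbar)=\mathsf L(x;\hbar)\Psi(x),\qquad \mathsf L(x;\hbar)=\begin{pmatrix}x+\frac\hbar2&-1\\1&0\end{pmatrix}
\end{equation}
are the Eynard--Orantin differentials of the curve $x=z+1/z$, $y=\ln z$. He deduced the formula conjectured by Dubrovin and Yang \cite{DY} for the Gromov--Witten invariants of $\PP^1$. He also asked whether the theorem extends to a wide class of rational matrices and to the curves of toric geometry, and whether the system adapted to a given equation is unique.

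We answer these questions by describing all the systems for which the theorem holds. The answer depends on a phenomenon that does not occur for rational differential systems. Near a zero of $e^y$, a solution of a rational difference system behaves like a Gamma function. Stirling's series then creates poles that the Eynard--Orantin differentials do not have. Such poles are present in the logarithmic topological recursion of \cite{LogTR}.

Put $t=x$ (\emph{additive case}) or $t=\ln x$ (\emph{multiplicative case}), and $\sigma=\exp(\hbar\partial_t)$. The set of fixed points of $\sigma$ is $Z=\{\infty\}$ or $Z=\{0,\infty\}$ respectively.

\begin{definition}\label{defsys}
A \emph{spectral curve} of degree $d\geq2$ is a compact connected Riemann surface $\Sigma$ with two functions $x$ and $Y=e^y$ that generate its function field $\C(\Sigma)$, with $\deg x=d$. Its \emph{branchpoints} are the zeros of $dt$, and their set is denoted by $\RR$. They may have any order. We require them to be regular, that is, $dy$ is holomorphic and non-zero on $\RR$.

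A \emph{system} is an equation
\[
\sigma\Psi=L\Psi,\qquad L=\sum_{k\geq0}L_k(x)\hbar^k\in GL_d(\C(x)\hh),
\]
such that $\det(Y-L_0(x))$ is irreducible and defines a spectral curve. Two systems are \emph{conjugate} if $L'=CLC^{-1}$ with $C\in GL_d(\C\hh)$. A matrix is \emph{rational} if its entries lie in $\C((\hbar))(x)$. This includes the matrices that are rational in both $x$ and $\hbar$.
\end{definition}

We say that a system is of \emph{topological type} if $W_n=\sum_g\hbar^{2g-2+n}\omega_n^{(g)}$ for all $n\geq1$, where the $\omega_n^{(g)}$ are the differentials of the topological recursion with $\omega_1^{(0)}=y\,dt$. It is of \emph{logarithmic topological type} if the same holds for the logarithmic recursion. These objects are recalled in section \ref{secdet}.

\begin{theorem}\label{main}
Let $(\Sigma,x,Y)$ be a spectral curve, in the additive or the multiplicative case.
\begin{enumerate}
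\item If $\Sigma$ has positive genus, no system with this curve is of either type. If $\Sigma$ has genus $0$, then up to conjugation there is exactly one system $\Ltop$ of topological type and exactly one system $\Llog$ of logarithmic topological type.
\item The system $\Llog$ is always rational. The system $\Ltop$ is rational if and only if all zeros and poles of $Y$ lie above $Z$. In that case $\Ltop=\Llog$, and this matrix and its inverse are polynomials in $x$ (Laurent polynomials in the multiplicative case).
\item In the additive case, the rational $2\times2$ systems of topological type are exactly the conjugates of
\begin{equation}\label{iterates}
c\,\mathsf L\big(X+(m-1)\epsilon;\epsilon\big)\cdots\mathsf L(X+\epsilon;\epsilon)\,\mathsf L(X;\epsilon),\qquad X=\frac{x-b}\gamma,\quad\epsilon=\frac\hbar{m\gamma},
\end{equation}
where $m\geq1$ is an integer, $b\in\C$ and $c,\gamma\in\C^*$.
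\end{enumerate}
\end{theorem}

So the wide class of $2\times2$ systems suggested in \cite{M} does not exist for the ordinary recursion, but it exists in every rank for the logarithmic one. The article proceeds as follows.
\begin{itemize}
\item Section \ref{secwkb} constructs the WKB solutions and proves two regularity lemmas.
\item Section \ref{secdet} shows that $W_1,W_2,W_3$ determine the system, and gives local conditions under which the recursion applies.
\item Section \ref{secclass} constructs all the systems that satisfy these conditions and decides which are rational. This proves parts 1 and 2 of theorem \ref{main}. In the additive case, dropping the requirement on $W_1$ only adds scalar multiples (proposition \ref{noW1}).
\item Section \ref{sectest} explains how to recognize $\Llog$ from its matrix (theorem \ref{test}). The test is finite for curves without multiple points. If $x\,dy$ has simple poles with integer residues, it is finite at multiple points too. There it asks for a compatible difference equation in $1/\hbar$ (theorem \ref{holonomic}).
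\item Section \ref{secappl} proves part 3 and treats the difference Schlesinger equations.
\end{itemize}

\subsection{Known results}

For differential systems, sufficient conditions for topological type are given in \cite{BBE,BEM2}, and the Painlev\'e Lax pairs are treated in \cite{IMS}. The Dubrovin--Yang formula was proved again in \cite{DYZ}, and Huang and Yang \cite{HY} proposed analogues for orbifold lines. The $q$-difference systems of \cite{MW} are related to a $q$-deformed recursion, which differs from the one used here.

In the opposite direction, one starts from the recursion and looks for an equation satisfied by its wave function. See \cite{BE17,EGMO} for differential equations and \cite{DMNPS,Weller,HS,GZ} for difference equations. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that the differentials of the recursion have a determinantal kernel exactly in genus $0$ \cite{KPswap,KPall}. They also introduced the logarithmic recursion \cite{LogTR}, following observations of Hock \cite{Hock} on the exchange of $x$ and $y$.

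The genus restriction and the existence statements in theorem \ref{main} are in line with these works. We prove them directly because we need the exact local form of the systems. To our knowledge, the uniqueness, the obstruction to rationality, the list \eqref{iterates} and the tests are new.

\section{WKB solutions of difference systems}\label{secwkb}

Near $x_0\in\PP^1$ we use the coordinate $\xi=x-x_0$, or $\xi=1/x$ if $x_0=\infty$, and $\OO$ is the ring of holomorphic germs. For $p\in\Sigma$ above $x_0$, we write $r=r_p$ for the ramification index, $\zeta=\xi^{1/r}$, and $\OO_p$ for the ring of holomorphic germs. The sheets near $p$ are $p_1,\dots,p_r$.

A series in $\hbar$ is called holomorphic, or $O(\xi^k)$, if all its coefficients are. A \emph{unit} is an invertible holomorphic series. The leading coefficient of a series $f$ is written $f_0$. Generic points are points outside a countable set.

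\subsection{Formal eigenvectors and the matrix $M$}

Since $\partial_t$ is a derivation of $\C(\Sigma)$, the shift $\sigma$ acts on $\C(\Sigma)\hh$.

\begin{lemma}\label{eigen}
There are $u\in\C(\Sigma)^d\hh$ with $u_0\neq0$ and $\lambda\in\C(\Sigma)\hh$ with $\lambda_0=Y$ such that $Lu=\lambda\,\sigma(u)$. The pair is unique up to $(u,\lambda)\mapsto(fu,\lambda f/\sigma f)$, also over any larger differential field.
\end{lemma}
\begin{proof}
Take an eigenvector $u_0$ of $L_0$, choose a non-zero component, and normalize that component of $u$ to $1$. At order $k\geq1$ the equation prescribes $(L_0-Y)u_k-\lambda_ku_0$ in terms of lower orders. It has a unique solution because $Y$ is a simple eigenvalue.
\end{proof}

Let $\BB(v)=v/(e^v-1)$. Series $\lambda=Y+O(\hbar)$ correspond bijectively to one-forms $\theta=y\,dt+O(\hbar)$ with meromorphic corrections, by
\begin{equation}\label{theta}
\theta=\big(\BB(\hbar\partial_t)\ln\lambda\big)\,dt,\qquad \lambda=\lambda[\theta]:=\exp\Big(\frac1\hbar\int_t^{t+\hbar}\theta\Big).
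\end{equation}
Note that $\lambda[\theta+\hbar\,d\ln f]=\lambda[\theta]\,\sigma f/f$.

Let $U(x)$ be the matrix whose columns are the values of $u$ on the $d$ sheets, and let $\Theta$ be the diagonal matrix of the values of $\theta$. The WKB solution and its differential system are
\[
\Psi=U\exp\Big(\frac1\hbar\int\Theta\Big),\qquad \hbar\partial_t\Psi=D\Psi,\qquad D=\Big(\hbar\partial_tU+U\frac\Theta{dt}\Big)U^{-1}.
\]
The rows of $U^{-1}$ are the values on the sheets of a row vector $w\in\C(\Sigma)^d\hh$. We put
\[
M=u\,w,\qquad P_p=M(p_1)+\dots+M(p_r).
\]
These are idempotents that do not depend on the normalization of $u$, and $\sigma(M)L=LM$. The coefficients of $P_p$ are meromorphic germs at $x(p)$.

A \emph{holomorphic gauge transformation} is a map $L\mapsto\sigma(G)^{-1}LG$ with $G\in GL_d(\OO\hh)$. It fixes $\theta$ and acts by
\begin{equation}\label{gauge}
M\mapsto G^{-1}MG,\quad D\mapsto G^{-1}DG-\hbar G^{-1}\partial_tG,\quad w\,du\mapsto w\,du-\Tr(M\,dG\,G^{-1}).
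\end{equation}
Suppose that a sum $P$ of some of the $P_p$ above $x_0$ is holomorphic. Its image and kernel are free over the local ring $\OO\hh$. A holomorphic gauge transformation therefore makes $P$ a coordinate projector and $L$ block diagonal. We then speak of the \emph{block} of $P$.

\subsection{Two regularity lemmas}

In this subsection $\partial=\hbar(v+c\,\hbar\partial_\hbar)$, where $v$ is a holomorphic vector field near $x_0$ and $c\in\C$. The main example is $\partial=\hbar\partial_t$. The first lemma is a version of the classical splitting lemma \cite{Wasow}.

\begin{lemma}\label{splitting}
Let $N$ be a holomorphic matrix series and let $P$ be a meromorphic idempotent series with $e^\partial(P)N=NP$. Suppose that $P_0$ is the spectral projector of $N_0$ for all the eigenvalues that tend to a given number at $x_0$. Then $P$ is holomorphic. The same holds in several variables.
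\end{lemma}
\begin{proof}
The matrix $P_0$ is a contour integral of the resolvent, so it is holomorphic. If $P_0,\dots,P_{k-1}$ are holomorphic, then so are $P_0P_k+P_kP_0-P_k$ and $[P_k,N_0]$. The first expression controls the diagonal blocks of $P_k$ relative to $P_0$. The second controls the off-diagonal blocks, on which $[\,\cdot\,,N_0]$ is invertible at $x_0$.
\end{proof}

\begin{lemma}\label{logarithm}
Let $N$ be holomorphic, and suppose that $N_0(x_0)$ has a single eigenvalue, which is non-zero. Suppose that $NU=e^\partial(U)\Lambda$, where $U$ is invertible, $\Lambda$ is diagonal, and both are meromorphic in a root of $\xi$. Use the same branch of the logarithm for all entries of $\Lambda_0$. Then
\[
D=\big(\partial U+U\,\BB(\partial)\ln\Lambda\big)U^{-1}
\]
is holomorphic at $x_0$.
\end{lemma}
\begin{proof}
The matrix $T(s)=e^{s\partial}(U)\exp\big(\int_0^se^{s'\partial}\BB(\partial)\ln\Lambda\,ds'\big)U^{-1}$ satisfies
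\[
T(0)=1,\qquad T(1)=N,\qquad dT/ds=e^{s\partial}(D)\,T.
\]
The leading term $D_0=\ln N_0$ is holomorphic. Suppose that $D_0,\dots,D_{k-1}$ are holomorphic. Solving the equation for $T$ order by order shows that
\[
N_k-\int_0^1e^{(1-s)D_0}D_ke^{sD_0}\,ds
\]
is holomorphic. At $x_0$, all eigenvalues of the linear map applied here to $D_k$ are equal to the eigenvalue of $N_0(x_0)$. This map is invertible, so $D_k$ is holomorphic.
\end{proof}

\section{Determinantal formulas}\label{secdet}
\subsection{Definition of the correlation functions}

Following \cite{BE09,BBE,M}, put
\[
K(p,q)=\frac{w(q)u(p)}{x(p)-x(q)},\qquad W_1=\frac\theta\hbar+w\,du=\frac1\hbar\Tr(DM)\,dt,
\]
and, for $n\geq2$,
\begin{equation}\label{Wn}
W_n(q_1,\dots,q_n)=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\ \prod_{i=1}^nK(q_i,q_{\pi(i)})\,dx(q_i).
\end{equation}
These forms do not depend on the normalization of $u$ and are invariant under conjugation. Compared with \cite{M}, we keep the double pole of $W_2$, and we multiply both $W_n$ and $\omega_n^{(g)}$ by $(-1)^n$.

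\begin{lemma}\label{unique}
Let $L$ and $L'$ be systems with the same spectral curve and the same $W_2$ and $W_3$. Then their eigenvectors can be normalized so that $u'=Cu$ with $C\in GL_d(\C\hh)$. If they also have the same $W_1$, they are conjugate.
\end{lemma}
\begin{proof}
Let $T(p,q,o)=K(p,q)K(q,o)K(o,p)$. The sum of $T(p,q,o)$ and $T(q,p,o)$ is given by $W_3$, and their product is given by $W_2$. The ring $\C(\Sigma^3)\hh$ is a domain, so this unordered pair is the same for both systems. After multiplication by $(x(p)-x(q))(x(q)-x(o))(x(o)-x(p))$, its two members restrict to $1$ and $-1$ on the diagonal. Hence $\Tr M(o)M(q)M(p)$ is the same for both systems.

Fix a generic point $o$ and normalize $u$ by $w(o)u(p)=1$ for all $p$. Do the same for $u'$. Then
\[
w(q)u(p)=\frac{\Tr M(o)M(q)M(p)}{\Tr M(o)M(p)}=w'(q)u'(p).
\]
Letting $q$ run over a generic fibre gives $u'=Cu$. If $W_1=W_1'$, then $\theta=\theta'$. So $\lambda=\lambda'$ and $L'=CLC^{-1}$.
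\end{proof}

Let $B$ be the normalized bidifferential of $\Sigma$ for some choice of cycles. The next lemma is a form of a result of \cite{KPswap}.

\begin{lemma}\label{genus}
If $W_2=B+O(\hbar)$ and $W_3,W_4=O(\hbar)$, then $\Sigma$ has genus $0$.
\end{lemma}
\begin{proof}
We work at $\hbar=0$. Write $K_{ij}=K(q_i,q_j)$, $B_{ij}=B(q_i,q_j)$ and $C_{ijkl}=K_{ij}K_{jk}K_{kl}K_{li}\prod_mdx(q_m)$. Since $W_3=0$, the product of $K$ along a triangle changes sign with the orientation. A quadrilateral is made of two triangles, so $C_{1234}=C_{1432}$. It follows that $C_{1234}^2=B_{12}B_{23}B_{34}B_{41}$. In particular $C_{1234}$ is holomorphic off the diagonals. The equation $W_4=0$ becomes
\[
C_{1234}+C_{1243}+C_{1324}=0.
\]
If $B_{12}=0$ for some $q_1\neq q_2$, the first two terms vanish. Then $B_{13}B_{32}B_{24}B_{41}=0$ for all $q_3,q_4$, which is false. So $B(\cdot,q_2)$ has one double pole and no zero, and the genus is $0$.
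\end{proof}

\subsection{The topological recursion and its deformations}

Let $\omega_n^{(g)}$ be the differentials obtained from $\omega_1^{(0)}=y\,dt$ and $\omega_2^{(0)}=B$ by taking residues at $\RR$. We use the recursion of \cite{EO}, and that of \cite{BE13} at branchpoints that are not simple. Put $\Omega_n=\sum_g\hbar^{2g-2+n}\omega_n^{(g)}$.

We need only the following known facts; see \cite{BEO} and \cite[section 2]{BBCKS}. The $\omega_n^{(g)}$ are symmetric. For $2g-2+n>0$ they have poles only at $\RR$. Finally they satisfy the \emph{loop equations}: for $a\in\RR$ with sheets $p_1,\dots,p_r$, for $1\leq k\leq r$, and for any finite set $J$ of variables away from $\RR$, the $k$-differential
\begin{equation}\label{loop}
\mathcal E_k(J)=\sum_{\substack{I\subset\{p_1,\dots,p_r\}\\|I|=k}}\ \sum_{\mathcal P}\ \prod_{b\in\mathcal P}\Omega_{|b|}(b)
\end{equation}
is holomorphic in $x$ at $x(a)$. Here $\mathcal P$ runs over the partitions of $I\sqcup J$ all of whose parts meet $I$.

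A \emph{deformed form} is a series $\ho=y\,dt+\alpha$, where $\alpha=\sum_{k\geq1}\hbar^k\alpha_k$ and the $\alpha_k$ are meromorphic one-forms without poles on $\RR$. We can write $\alpha(p)=\int_{\alpha^*}B(\cdot,p)$, where at each order $\int_{\alpha^*}$ is a combination of path integrals and evaluations of derivatives away from $\RR$. The variational formulas of \cite{EO} lead to the definition
\[
\Omega_n[\ho](J)=\sum_{m\geq0}\frac1{m!\,\hbar^m}\int_{\alpha^*}\cdots\int_{\alpha^*}\Omega_{n+m}(J,\cdot,\dots,\cdot).
\]
Each order in $\hbar$ is a finite sum, and
\begin{equation}\label{poles}
\Omega_n[\ho]-\delta_{n,1}\,\ho/\hbar-\delta_{n,2}\,B\quad\text{is $O(\hbar)$ and has poles only at $\RR$.}
\end{equation}
The family $\Omega_n[\ho]$ again satisfies the loop equations. To see this, add $m$ variables to $J$ in \eqref{loop}, integrate them over $\alpha^*$, and sum over $m$ with the weights above.

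Let $\olog$ be the deformed form defined as follows. At each point $p$ with $x(p)\notin Z$ and $m=\ord_pY\neq0$, the form $\olog-y\,dt$ has the polar part of
\begin{equation}\label{deflog}
\Big(\frac{\hbar\partial_t}{2\sinh(\hbar\partial_t/2m)}-m\Big)\ln\big(t-t(p)\big)\,dt.
\end{equation}
It has no other pole, and its $A$-periods vanish. By \eqref{poles} and the loop equations, the $\Omega_n[\olog]$ are the series of the logarithmic topological recursion \cite{LogTR}. That article assumes simple branchpoints, and in general we take $\Omega_n[\olog]$ as the definition.

We say that a system is \emph{reconstructed by $\ho$} if $W_n=\Omega_n[\ho]$ for all $n\geq1$. Topological type is the case $\ho=y\,dt$, and logarithmic topological type is the case $\ho=\olog$.

\subsection{Reconstruction of split systems}

\begin{definition}
A system is \emph{split} if it satisfies the following two conditions.
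\begin{enumerate}
\item[(S1)] The form $M\,d\xi$ is holomorphic at every $p\notin\RR$.
\item[(S2)] The matrices $P_a$ and $LP_a$ are holomorphic at $x(a)$ for every $a\in\RR$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{sufficient}
A split system with a curve of genus $0$ is reconstructed by a deformed form. This form is the unique $\ho$ such that $\hbar W_1-\ho$ has no pole outside $\RR$.
\end{proposition}
\begin{proof}
\emph{Pole structure.} Let $J$ be a non-empty set of generic points. Each term of $W_n(p,J)$ depends on $p$ through a factor
\[
\frac{M(p)\,dx(p)}{(x(p)-x(q))(x(p)-x(q'))},\qquad q,q'\in J.
\]
By (S1), it has no pole outside $\RR$ and the fibres of $J$. If $p\neq q$ and $x(p)=x(q)$, then $w(q)u(p)=w(p)u(q)=0$, so there is no pole either. At $p=q$ and for $n\geq3$, the simple poles cancel between the cycles where $p$ comes just before $q$ and those where it comes just after. For $n=2$, the form $W_2-B$ is regular at $p=q$ because $\Tr M^2=1$ and $\Tr(M\,dM)=0$.

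\emph{Loop equations.} We adapt the computation of \cite{BEM1}. Let $a\in\RR$ and $\mathcal D=\hbar^{-1}D\,dt/dx$. The block of $P_a$ is holomorphic by (S2). Lemma \ref{logarithm} and \eqref{gauge} show that $P_a\mathcal DP_a$ is holomorphic. Only one branch of $y$ near $a$ is involved here.

The scalar $w(p_j)\mathcal Du(p_i)$ equals $K(p_i,p_j)$ for $i\neq j$, and $W_1(p_i)/dx$ for $i=j$. Take it as the definition of $K(p_i,p_i)$. With $W$ in place of $\Omega$, the inner sum of \eqref{loop} is then the signed sum of the products $\prod K(p,\pi(p))$ over the permutations $\pi$ of $I\sqcup J$ whose cycles all meet $I$. Group these permutations according to their first return map on $I$. The result is a principal minor, and summing over $I$ gives
\[
\mathcal E_k(J)=\Big[\prod_{q\in J}\epsilon_q\Big]\Tr\wedge^k\big(P_a(\mathcal D+\mathcal N)P_a\big)\,dx^k\prod_{q\in J}dx(q).
\]
Here the bracket extracts a coefficient, and
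\[
\mathcal N=\sum_{m\geq1}\ \sum_{\substack{q_1,\dots,q_m\in J\\\text{distinct}}}\frac{(-1)^m\epsilon_{q_1}\cdots\epsilon_{q_m}\,M(q_m)\cdots M(q_1)}{(x-x(q_1))(x(q_1)-x(q_2))\cdots(x(q_m)-x)}.
\]
This is holomorphic at $x(a)$, so the $W_n$ satisfy the loop equations.

\emph{Comparison.} The equation with $k=1$ and $J=\emptyset$ shows that $W_1$ has no residue on $\RR$. Since the genus is $0$, the form $\ho$ of the statement exists and is unique. The differences $W_n-\Omega_n[\ho]$ are power series in $\hbar$ with poles only at $\RR$.

Suppose that they are all $O(\hbar^m)$ for some $m\geq0$. Let $\delta(p)$ be the coefficient of $\hbar^m$ in one of them, evaluated at $(p,J)$. Subtract the two sets of loop equations and take the coefficient of $\hbar^{m-k+1}$. Only products with $k-1$ factors $y\,dt/\hbar$ contribute. We find that
\[
\sum_{j=1}^re_{k-1}\big(y(p_i):i\neq j\big)\,\delta(p_j),\qquad1\leq k\leq r,
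\]
is holomorphic, where $e_{k-1}$ is the elementary symmetric polynomial. By induction on $l$, the form $\sum_jy(p_j)^l\delta(p_j)$ is holomorphic for $l<r$. Since $dy(a)\neq0$, the functions $1,y,\dots,y^{r-1}$ span $\OO_a$ over $\OO$. Hence $\Res_af\delta=0$ for all $f\in\OO_a$, and $\delta$ has no pole at $a$. So $\delta$ is a holomorphic form on a sphere, and it vanishes. Induction on $m$ ends the proof.
\end{proof}

\section{Classification of the systems}\label{secclass}

In this section the spectral curve has genus $0$, unless stated otherwise.

\subsection{The system attached to a deformed form}\label{construction}

Fix a deformed form $\ho$. We deform the direct image construction of \cite{BNR}. At $p\in\Sigma$ put
\[
\ee=(1,\zeta,\dots,\zeta^{r-1})^T,\qquad\ee^*=\tfrac1r(1,\zeta^{-1},\dots,\zeta^{1-r}).
\]
Then $\ee^*(p_i)\ee(p_j)=\delta_{ij}$, the form $\ee^*d\xi$ is holomorphic, and $\ee^*d\ee=\frac{r-1}2\frac{d\zeta}\zeta$.

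\medskip\noindent\emph{Local models.} We attach to each point $p$ an $r\times r$ system $L_p$ near $x(p)$, with a formal eigenvector $v_p$ and its form $\theta_p$. For $p\notin\RR$ we take $v_p=\ee$ and define $\theta_p$ and $L_p=L_p[\ho]$ by
\begin{equation}\label{model}
\theta_p=\ho-\hbar\,\frac{r-1}2\frac{d\zeta}\zeta,\qquad L_p\,\ee=\lambda[\theta_p]\,\sigma(\ee).
\end{equation}
For $a\in\RR$ we define $L_a\in GL_r(\OO)$ by $L_a\ee=Y\ee$. The proof of lemma \ref{eigen} gives $v_a=\ee+O(\hbar)$ and $\theta_a$. Let $U_a$, $w_a$ and $D_a$ be the associated objects. The matrix $D_a$ is holomorphic by lemma \ref{logarithm}. We have
\[
\theta_a=w_aD_av_a\,dt-\hbar\,w_a\,dv_a,\qquad\Tr D_a\,dt=\sum_j\theta_a(p_j)+\hbar\,d\ln\det U_a.
\]
By the first identity, the coefficient of $\hbar$ in $\theta_a$ is $\ee^*(D_a)_1\ee\,dt-\ee^*d\ee$. This is $-\frac{r-1}2\frac{d\zeta}\zeta$ up to a holomorphic form. Since $\det U_a$ is a constant times $\xi^{(r-1)/2}(1+O(\hbar))$, the second identity gives $\Res_a\theta_a=-\hbar\frac{r-1}2$ to all orders.

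\medskip\noindent\emph{Gluing.} Let $z$ be a global coordinate on $\Sigma$ whose pole $o$ is not in $\RR$. Let $\kappa$ be the form with simple poles and residue $-\frac{r_p-1}2+(d-1)\delta_{p,o}$ at each $p$. It exists by the Riemann--Hurwitz formula. Put
\[
\theta=\ho+\hbar\kappa,\qquad f_p=\exp\Big(\frac1\hbar\int(\theta_p-\theta)\Big).
\]
By the computation above, $f_p$ is a series with meromorphic coefficients at $p$. Its leading coefficient has order $-(d-1)\delta_{p,o}$. Let $V_p$ be the $\OO\hh$-module spanned by the entries of $f_pv_p$. For $p\notin\RR$ it is $\OO_p\hh$, except that a pole of order $d-1$ is allowed at $o$. For $a\in\RR$ it reduces to $\OO_a$ modulo $\hbar$.

For $1\leq i\leq d$ there is $u^i=z^{i-1}+O(\hbar)$ in $\C(\Sigma)\hh$ that lies in every $V_p$. We build it order by order. Suppose that at each $a\in\RR$ it lies in $V_a$ up to $\hbar^mg_a+O(\hbar^{m+1})$. Let $g$ be a rational function with poles only on $\RR$ and with the polar parts of the $g_a$. Every holomorphic germ lifts to $V_a$, so subtracting $\hbar^mg$ gains one order.

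Above any $x_0$, the $u^i$ form a basis of $\bigoplus_pV_p$. It is enough to check independence modulo $(\hbar,\xi)$. This holds because a non-zero polynomial of degree less than $d$ in $z$, seen as a section of a line bundle of degree $d-1$, cannot vanish on a fibre of degree $d$.

Let $u=(u^1,\dots,u^d)^T$ and define $L[\ho]\in GL_d(\C(x)\hh)$ by
\[
L[\ho]\,u=\lambda[\theta]\,\sigma(u).
\]
Its leading term is the matrix of multiplication by $Y$, so it has the given spectral curve. We also have $L_pf_pv_p=\lambda[\theta]\,\sigma(f_pv_p)$. Hence the change of basis $G\in GL_d(\OO\hh)$ at $x_0$ satisfies
\begin{equation}\label{normal}
\sigma(G)^{-1}\,L[\ho]\,G=\bigoplus_{x(p)=x_0}L_p.
\end{equation}
This gives (S2). At $p\notin\RR$, the local model has projector $\ee\,\ee^*$ and one-point function $\theta_p/\hbar+\ee^*d\ee=\ho/\hbar$. By \eqref{gauge}, condition (S1) holds and $\hbar W_1-\ho$ is holomorphic at $p$. Proposition \ref{sufficient} shows that $L[\ho]$ is reconstructed by $\ho$.

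\begin{theorem}\label{criterion}
A system, with a curve of any genus, is reconstructed by a deformed form if and only if it is split and its curve has genus $0$. For a given curve of genus $0$, the map $\ho\mapsto L[\ho]$ is a bijection from deformed forms to conjugacy classes of split systems.
\end{theorem}
\begin{proof}
Let $L$ be reconstructed by $\ho$. The genus is $0$ by \eqref{poles} and lemma \ref{genus}. By lemma \ref{unique}, $L$ is conjugate to $L[\ho]$, so it is split. The converse and the uniqueness of $\ho$ are proposition \ref{sufficient}.
\end{proof}

This proves part 1 of theorem \ref{main}, with $\Ltop=L[y\,dt]$ and $\Llog=L[\olog]$.

\subsection{Rationality}

Call a series $f$ a \emph{fraction} at a point if $gf$ is holomorphic there for some non-zero holomorphic series $g$. Dividing by a power of $\hbar$, we may assume that $g_0\neq0$.

A matrix over $\C(x)\hh$ is rational if and only if it is a fraction at every point of $\PP^1$ and is holomorphic at all but finitely many. Necessity is clear. For sufficiency, Weierstrass preparation, carried out order by order in $\hbar$, replaces each local denominator by an element of $\C\hh[x]$. After multiplying by their product, the coefficients of all powers of $\hbar$ are polynomials in $x$ of bounded degree.

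\begin{theorem}\label{rational}
The system $L[\ho]$ is rational if and only if $\lambda[\ho]$ is a fraction at every $p\notin\RR$ and is holomorphic at all but finitely many of these points.
\end{theorem}
\begin{proof}
We use \eqref{normal}. The blocks $L_a$ with $a\in\RR$ are holomorphic. Let $p\notin\RR$. Then $\sigma$ preserves $\OO_p\hh$. The ratio $\lambda[\theta_p]/\lambda[\ho]=(\sigma\zeta/\zeta)^{(1-r)/2}$ is a unit, because $r>1$ occurs only above $Z$, where $\partial_t\ln\zeta$ is holomorphic. So for $g\in\OO\hh$, the matrix $gL_p$ is holomorphic if and only if $g\lambda[\ho]$ is. Finally, every element of $\OO_p\hh$ divides its norm, which lies in $\OO\hh$.
\end{proof}

\begin{proof}[Proof of part 2 of theorem \ref{main}]
Let $p\notin\RR$ and $m=\ord_pY$. If $m=0$, or if $p$ is above $Z$, then $\partial_ty$ is holomorphic. In these cases $\lambda[y\,dt]$ and $\lambda[\olog]$ are both $\zeta^m$ times a unit.

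Now let $m\neq0$ and $x(p)\notin Z$, and put $t_p=t-t(p)$. We have
\[
\frac{e^v-1}{2\sinh(v/2m)}=\operatorname{sgn}(m)\sum_{j=1}^{|m|}e^{(2j-1)v/(2|m|)}.
\]
With \eqref{theta} and \eqref{deflog}, this gives
\begin{equation}\label{gamma}
\lambda[\olog]=\text{unit}\cdot\prod_{j=1}^{|m|}\Big(t_p+\frac{2j-1}{2|m|}\hbar\Big)^{\operatorname{sgn}m}.
\end{equation}
This is a fraction, so $\Llog$ is rational.

On the other hand, integrating $m\ln t_p$ gives
\begin{equation}\label{stirling}
\lambda[y\,dt]=\text{unit}\cdot t_p^m\,h(\hbar/t_p)^m,\qquad h(s)=e^{-1}(1+s)^{1+1/s}.
\end{equation}
Suppose that $g\,h(\hbar/t_p)^m$ is holomorphic for some holomorphic $g\neq0$. The second factor is homogeneous of degree $0$ in $(t_p,\hbar)$. Taking a non-zero homogeneous component of $g$, we see that $h(s)^m$ is a rational function. This is impossible, since $h'/h=1/s-\ln(1+s)/s^2$. So $\Ltop$ is not rational if such a point $p$ exists.

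If there is no such point, then $\olog=y\,dt$. All the blocks in \eqref{normal} are then holomorphic and invertible outside $Z$. On $Z$, the blocks and their inverses have poles of order bounded independently of the power of $\hbar$. Hence $\Ltop$ and its inverse are polynomials or Laurent polynomials.
\end{proof}

\subsection{Leaving out the one-point function}

Formulas of Dubrovin--Yang type involve only the $W_n$ with $n\geq2$. The obstruction above persists for them.

\begin{proposition}\label{noW1}
In the additive case, let $L$ be a rational system, with a curve of any genus, such that $W_n=\Omega_n$ for $n=2,3,4$. Then $L$ is a rational system of topological type multiplied by a scalar function of $x$ and $\hbar$.
\end{proposition}
\begin{proof}
By lemmas \ref{genus} and \ref{unique}, the genus is $0$ and we may assume that $L$ and $\Ltop$ have the same eigenvector $u$. Their eigenvalues differ by a factor $f\in\C(\Sigma)\hh$.

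At $a\in\RR$ put $\Phi(\varphi)=U_a\diag(\varphi(p_j))U_a^{-1}$. In the gauge \eqref{normal}, the block of $L$ at $a$ is $L_a\Phi(f)$. So $\Phi(\varphi)$ is holomorphic for $\varphi=gf$, with some non-zero $g\in\OO\hh$. The identity
\[
\Phi(\partial_x\varphi)=\partial_x\Phi(\varphi)-\hbar^{-1}[D_a,\Phi(\varphi)]
\]
shows that all the $\Phi(\partial_x^k\varphi)$ are holomorphic. Hence all the $\partial_x^k\varphi_0$ are bounded near $a$, which forces $\varphi_0\in\OO$. Subtracting $\varphi_0$, dividing by $\hbar$ and repeating, we find that $f$ is a function of $x$ near every branchpoint. Since $\C$ is simply connected, $f\in\C(x)\hh$, and $L=f\Ltop$.

By \eqref{normal} and \eqref{stirling}, $f\,h(\hbar/\xi)^{\ord_pY}$ is a fraction for every $p$ with $x(p)\neq\infty$. No non-zero power of $h(\hbar/\xi)$ is a fraction, so $\ord_pY$ is constant on each finite fibre. Thus $Y=\gamma(x)\tilde Y$, where $\tilde Y$ has no finite zero or pole and $\gamma$ is a unit on $x(\RR)$. The system $\tilde L$ of topological type for $\tilde Y$ is rational. By proposition \ref{sufficient}, $\exp(\hbar^{-1}\int_x^{x+\hbar}\ln\gamma)\,\tilde L$ is of topological type for $Y$. It is therefore conjugate to $\Ltop$.
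\end{proof}

\section{Testing a given system}\label{sectest}
\subsection{General case}

Call a point $p$ with $x(p)\notin Z$ \emph{multiple} if another point of $\Sigma$ has the same values of $x$ and $Y$. In this section the curve has genus $0$ and satisfies two assumptions.
\begin{enumerate}
\item[(H1)] No multiple point is a zero or a pole of $Y$.
\item[(H2)] For two distinct branches $Y_i,Y_j$ of $Y$ at a point of $Z$, the form $(Y_i/Y_j-1)\,dt$ is not $o(d\xi/\xi)$.
\end{enumerate}
The second assumption says that there is no turning point on $Z$. Define
\[
\Delta_\pm=\prod_{\substack{x(p)\notin Z\\m=\pm\ord_pY>0}}\ \prod_{j=1}^m\Big(\sigma^{\frac{2j-1}{2m}}(x)-x(p)\Big).
\]
For $x_0\in Z$, let $L^\circ=\bigoplus_{x(p)=x_0}L_p[y\,dt]$, with the explicit blocks \eqref{model}. These data depend only on the curve.

\begin{theorem}\label{test}
Under these assumptions, a system is of logarithmic topological type if and only if the following three conditions hold.
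\begin{enumerate}
\item[(T1)] Outside $Z$, the matrices $\Delta_-L$ and $\Delta_-\wedge^2L$ are holomorphic, and $\Delta_-\det L/\Delta_+$ is a unit.
\item[(T2)] At each point of $Z$, a holomorphic gauge transformation brings $L$ to the form $L^\circ(1+O(\xi^3))$.
\item[(T3)] $P_p$ is holomorphic at every multiple point $p$.
\end{enumerate}
\end{theorem}

For rational $L$, condition (T1) is a divisibility condition on polynomials. Condition (T2) bounds the poles on $Z$ and involves finitely many further terms of the expansion of $L$ there. Neither requires the WKB series.

\begin{proof}
The conditions are necessary by \eqref{normal}, \eqref{gamma} and (H1). For (T2), note that $\olog-y\,dt$ is holomorphic above $Z$. So multiplication by the unit $\exp(\hbar^{-1}\int(\olog-y\,dt))$ is a holomorphic gauge transformation between $L_p[\olog]$ and $L_p[y\,dt]$.

For the converse we use proposition \ref{sufficient}. We must show that $L$ is split and that $\hbar W_1-\olog$ is holomorphic outside $\RR$.

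\emph{Points $x_0\notin Z$.} By (H1), $Y$ has at most one pole and at most one zero above $x_0$. These points are unramified. Suppose that there is a pole $p$. The eigenvalue of $(\Delta_-L)_0$ is non-zero at $p$ and vanishes at the other points of the fibre. By lemma \ref{splitting}, $P_p$ is holomorphic. So $L$ takes the form $\mu_p\oplus L'$, where $\Delta_-\mu_p$ is a unit. The condition on $\wedge^2L$ shows that $L'$ is holomorphic. If there is no pole, put $L'=L$.

Lemma \ref{splitting} now splits $L'$ into holomorphic blocks, one for each value of $Y$. Those with $Y\neq0$ are invertible. By (T3) they split further into one block for each point. This proves (S1) and (S2) above $x_0$. The condition on $\det L$ shows that the block at a zero of $Y$ is $\Delta_+$ times a unit. Comparing with \eqref{gamma}, the scalar block at each $q\notin\RR$ is $\lambda[\olog]$ times a unit. By \eqref{theta} and \eqref{gauge}, $\hbar W_1-\olog$ is holomorphic at $q$.

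\emph{Points $x_0\in Z$.} By \eqref{gauge} we may assume that $L=L^\circ(1+O(\xi^3))$. We work with formal series in a root of $\xi$. Write $\partial_t=\pm\xi^{1+\varepsilon}\partial_\xi$ with $\varepsilon\in\{0,1\}$.

Let $U^\circ$ be the eigenvector matrix of $L^\circ$ built from the vectors $\ee$. It is bounded, its inverse is $o(1/\xi)$, and $(U^\circ)^{-1}dU^\circ=O(d\xi/\xi)$. Therefore
\[
LU^\circ=\sigma(U^\circ)\diag(\mu_i)(1+E),\qquad\mu_i=Y_i\big(1+\hbar\,O(\xi^\varepsilon)\big),\qquad E=O(\xi^2).
\]
Fix $j$ and look for a formal eigenvector $U^\circ v$ with $v_j=1$. The equations are $\lambda=\mu_j(1+(Ev)_j)$ and
\[
\mu_iv_i-\mu_j\,\sigma v_i=\mu_j(Ev)_j\,\sigma v_i-\mu_i(Ev)_i\qquad(i\neq j).
\]
Divide by the larger of $Y_i$ and $Y_j$, which we call $Y_*$. The left side becomes $(Y_i-Y_j)v_i/Y_*$, plus $\hbar$ times an operator that raises the order in $\xi$ by at least $\varepsilon$. By (H2), $(Y_i-Y_j)/Y_*$ has order at most $\varepsilon$. So the operator on the left is invertible, and its inverse lowers the order by at most $1$. Since $E=O(\xi^2)$, iteration converges $\xi$-adically to a solution with
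\[
v_i=O(\xi)\quad(i\neq j),\qquad\lambda=\mu_j\big(1+O(\xi^2)\big).
\]
The leading term $\lambda_0$ is an eigenvalue of $L_0$, and by (H2) it is $Y_j$.

By lemma \ref{eigen} we may thus take $U=U^\circ(1+O(\xi))$. Then $M$ differs from the projector of $L^\circ$ by $o(1)$, and $\hbar W_1-y\,dt=O(d\xi)$. Both required statements follow.
\end{proof}

\subsection{Multiple points and holonomic systems}

Condition (T3) involves all orders in $\hbar$. We now replace it by an algebraic condition, in the additive case. In the variables $n=x/\hbar$ and $N=1/\hbar$, the shift $\sigma$ is $n\mapsto n+1$. It commutes with the shift $N\mapsto N+1$, which is
\[
(\tau f)(x;\hbar)=f\Big(\frac x{1+\hbar};\frac\hbar{1+\hbar}\Big),\qquad\tau=e^{\partial_N},\qquad\partial_N=-\hbar x\partial_x-\hbar^2\partial_\hbar.
\]
Call a rational system \emph{holonomic} if there is a non-zero rational matrix $R$ such that
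\begin{equation}\label{compat}
\tau(L)\,R=\sigma(R)\,L.
\end{equation}
This means that $\sigma\Psi=L\Psi$ is compatible with an equation $\tau\Psi=R\Psi$.

\begin{theorem}\label{holonomic}
In the setting of theorem \ref{test}, suppose that the shift is additive, that no multiple point is a branchpoint, and that $x\,dy$ has only simple poles, with integer residues. A rational system is of logarithmic topological type if and only if it satisfies (T1), (T2) and
\begin{enumerate}
\item[(T3$'$)] it is holonomic, and $M_0$ is holomorphic at the multiple points.
\end{enumerate}
\end{theorem}

Rescaling $(x,\hbar)$ extends the statement to commensurable residues. If $L$ has entries in $\C(x,\hbar)$, one may look for $R$ over the same field: specialize its coefficients to a finite extension of $\C(\hbar)$ and take the trace of a suitable multiple. The existence of $R$ is then decided by the algorithm of Abramov and Barkatou \cite{AB}.

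\begin{proof}
We first show that (T1) and (T3$'$) imply (T3).

\emph{Step 1: a global constant.} Multiply $R$ by a power of $\hbar$ so that $R=R_0+O(\hbar)$ with $R_0\neq0$. Both $Ru$ and $\tau u$ are formal eigenvectors of $\tau L$. By lemma \ref{eigen},
\[
Ru=\rho\,\tau(u),\qquad\sigma\rho/\rho=\tau\lambda/\lambda,
\]
for some $\rho\in\C(\Sigma)\hh$ with $\rho_0\neq0$. Put
\[
\eta=\BB(\hbar\partial_x)\ln\lambda,\qquad\tilde\eta=\BB(\partial_N)\ln\rho,\qquad\chi=-\tilde\eta-x\eta.
\]
The relation between $\rho$ and $\lambda$ gives $\partial_N\eta=\hbar\partial_x\tilde\eta$, that is, $\partial_x\chi=(\hbar\partial_\hbar-1)\eta$. Hence $\chi_0=-\ln\rho_0-xy$ has derivative $-y$, so that $d\ln\rho_0=-x\,dy$. The next coefficient $\chi_1$ is a meromorphic function on $\Sigma$ with zero derivative. It is therefore the same constant on all sheets. Rescaling $u$ changes $\chi$ only by $O(\hbar^2)$.

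\emph{Step 2: reduction to a block.} Consider a multiple point above $x_0$. As in the proof of theorem \ref{test}, condition (T1) lets us pass to the block of all the points with the same value of $Y$. There $L$ is holomorphic and invertible. The matrix $R$ transforms into $\tau(G)^{-1}RG$, which is block diagonal, and we keep the corresponding block.

The ideal of all $g\in\OO\hh$ such that $gR$ is holomorphic is non-zero. It is stable under division by $\hbar$, and under $\sigma$ by \eqref{compat}. So it is stable under $g\mapsto(\sigma g-g)/\hbar$, which differentiates $g_0$. It therefore contains a unit, and $R$ is holomorphic.

By lemma \ref{splitting} for $\tau$ and $R$, we may pass to a smaller block whose points $q_i$ also share the value of $\rho_0$. This value is non-zero because $x\,dy$ is holomorphic there. Since $M_0$ is holomorphic, we may choose the gauge and the normalization of $u$ so that $U=1+O(\hbar)$. Lemma \ref{logarithm}, applied to $L$ and to $R$, shows that
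\[
D=\big(\hbar\partial_xU+U\diag\eta\big)U^{-1},\qquad D^*=\big(\hbar^2\partial_\hbar U+U\diag\chi\big)U^{-1}
\]
are holomorphic.

Let $k_{ij}\geq1$ be the order of vanishing of $y(q_i)-y(q_j)$, where $q_i$ now denotes the sheet. For $i\neq j$ put
\[
c_{ij}=-\frac{\chi_0(q_i)-\chi_0(q_j)}{y(q_i)-y(q_j)}=\frac\xi{k_{ij}+1}+O(\xi^2).
\]
At order $\hbar$ we find $(D_1^*)_{ij}=-c_{ij}(D_1)_{ij}$ and $(D_1^*)_{ii}=\chi_1$. Thus $D_1^*(x_0)$ is a scalar matrix.

\emph{Step 3: absence of poles.} The argument is in the spirit of the study of coalescing eigenvalues in \cite{CDG}. Each projector $P=M(q_l)$ satisfies
\[
\hbar\partial_xP=[D,P],\qquad\hbar^2\partial_\hbar P=[D^*,P].
\]
Suppose that $X=P_m$, with $m\geq1$, is its first coefficient with a pole. Let $\ell$ be the order of this pole. The diagonal of $X$ is holomorphic because $P^2=P$, so the order $\ell$ is attained by some $X_{ij}$ with $i\neq j$. At order $\hbar^m$, the first equation shows that $(y(q_i)-y(q_j))X_{ij}$ is holomorphic. Hence $\ell\leq k_{ij}$.

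At order $\hbar^{m+1}$, eliminate $P_{m+1}$ between the two equations. Up to holomorphic terms, this gives
\[
c_{ij}\,\partial_xX_{ij}+mX_{ij}=c_{ij}[D_1,X]_{ij}+[D_1^*,X]_{ij}=O(\xi^{1-\ell}).
\]
The coefficient of $\xi^{-\ell}$ yields $\ell=m(k_{ij}+1)>k_{ij}$, a contradiction. This proves (T3).

\emph{Step 4: the converse.} It remains to show that $L=\Llog$ is holonomic. The operator $\tau$ preserves holomorphy on $\PP^1$ and at the points $p\notin\RR$. It also preserves bounds on pole orders above $\infty$. So $\tau L$ is split. By theorem \ref{criterion} it is conjugate to $L'=L[\olog+\hbar\beta]$ for some $\beta$. The operator $\tau$ acts on forms by fixing $dx/\hbar$, and the one-point function of $\tau L$ is $\tau W_1$. Hence $\beta$ has the same polar parts outside $\RR$ as $(\tau-1)(\olog/\hbar)$.

We claim that at each $p\notin\RR$ we have $\beta=d\ln Q_p$ up to a holomorphic form, where $Q_p$ is a fraction. There are three cases.
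\begin{itemize}
\item If $x(p)\neq\infty$ and $\ord_pY=0$, take $Q_p=1$.
\item Let $x_0=x(p)\neq\infty$ and $m=\ord_pY\neq0$. Up to a constant factor, $\tau$ maps $\xi+c\hbar$ to $\xi+(c-x_0)\hbar$. Since $mx_0=\Res_px\,dy$ is an integer, subtracting $x_0$ permutes the numbers $\frac{2j-1}{2|m|}$ modulo $\mathbb Z$. By \eqref{gamma}, the ratio $\tau\lambda[\olog]/\lambda[\olog]$ is a unit times $\sigma Q_p/Q_p$, where $Q_p$ is a product of linear factors and their inverses. The claim follows from \eqref{theta}.
\item If $x(p)=\infty$, then $y=y(p)+k\xi+o(\xi)$ with $rk=\Res_px\,dy\in\mathbb Z$. Since $\tau\xi=(1+\hbar)\xi$, we can take $Q_p=\zeta^{-rk}$.
\end{itemize}
So $\beta_0$ has simple poles with integer residues, and the higher coefficients of $\beta$ have no residues. In genus $0$ this gives $\beta=d\ln\phi$ with $\phi\in\C(\Sigma)\hh$. The series $\phi$ is a unit on $\RR$, and is $Q_p$ times a unit at $p\notin\RR$.

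Compare the constructions of $L$ and $L'$ in section \ref{construction}. We have $\phi V_a'=V_a$ for $a\in\RR$, and $V_p'=V_p$ elsewhere. Define $R$ by $Ru=\phi u'$. It is a fraction everywhere and is holomorphic at all but finitely many points, so it is rational. Since $\lambda'=\lambda\,\sigma\phi/\phi$, we have $L'R=\sigma(R)L$. Multiplying $R$ by the constant matrix that conjugates $L'$ to $\tau L$ gives \eqref{compat}.
\end{proof}

\section{Applications}\label{secappl}

In this section the shift is additive and $\tilde x=x+\hbar/2$. Both applications use the following way of checking the conditions at infinity.

\begin{lemma}\label{infinity}
Suppose that $L=A\tilde x^n+A'\tilde x^{n-1}+O(x^{n-2})$, where $A$ is a diagonal complex matrix with distinct entries. Then (H2) holds, and a gauge transformation $G=1+O(1/x)$ makes $L$ diagonal, with entries
\[
\mu_j=A_{jj}\tilde x^n+A'_{jj}\tilde x^{n-1}+O(x^{n-2}).
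\]
If $\mu_j=Y_j(\tilde x)\big(1+O(x^{-2})\big)$ for all $j$, then (T2) holds.
\end{lemma}
\begin{proof}
The ratios $Y_i/Y_j$ do not tend to $1$, which gives (H2). By lemma \ref{splitting} for $x^{-n}L$, the projectors $M(p_j)$ of the $d$ sheets are holomorphic at infinity. Their values there commute with $A$, so they are the elementary matrices $E_{jj}$. Take $G=\sum_jM(p_j)E_{jj}$. It changes $A'$ by a commutator with $A$, which has zero diagonal.

We have $\lambda[y\,dx]=Y(\tilde x)(1+O(x^{-2}))$. Under the last assumption, the form attached to $\mu_j$ by \eqref{theta} is therefore $y\,dx+\hbar\,df_j$ with $f_j$ holomorphic. The gauge transformation $\diag(e^{f_j})$ then gives exactly $L^\circ$.
\end{proof}

\subsection{Application to $\PP^1$ and to $2\times2$ systems}

The curve of \eqref{P1} is $x=z+1/z$, $Y=z$. It has no multiple point, and (T1) holds with $\Delta_\pm=1$. Lemma \ref{infinity} gives
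\[
\mu_1=\tilde x+O(1/x),\qquad\mu_1\mu_2=\frac{\det G}{\sigma\det G}=1+O(x^{-2}).
\]
Since $Y_1=1/Y_2=x+O(1/x)$, condition (T2) holds. Here $\olog=y\,dx$, so $\mathsf L$ is of topological type. This is the main theorem of \cite{M}.

\begin{proof}[Proof of part 3 of theorem \ref{main}]
Let $L$ be a rational $2\times2$ system of topological type. By parts 1 and 2, the genus is $0$, and the non-constant function $Y$ has its zeros and poles above $\infty$. So $x$ has two simple poles. In a suitable coordinate,
\[
x=b+\gamma(z+1/z),\qquad Y=cz^m,\qquad m\geq1.
\]
Each such pair defines a spectral curve. By uniqueness, it remains to check that \eqref{iterates} is of topological type for it.

If $\Psi(x;\hbar)$ is the WKB solution of \eqref{P1}, then $c^{x/\hbar}\Psi(X;\epsilon)$ is that of \eqref{iterates}. So its matrix $M$ is that of $\mathsf L(X;\epsilon)$. Since \eqref{iterates} is polynomial, it is split. Outside $z=\pm1$ and up to a holomorphic form, its one-point function is
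\[
\frac{\ln c}\hbar\,dx+\frac{\ln z}\epsilon\,dX=\frac{y\,dx}\hbar.
\]
Proposition \ref{sufficient} applies.
\end{proof}

\subsection{Application to the difference Schlesinger equations}

Borodin \cite{Bor} studied the isomonodromy transformations of polynomial difference systems, which include discrete Painlev\'e equations. Consider
\[
L(x,s;\hbar)=A\tilde x^n+A'(s;\hbar)\,\tilde x^{n-1}+\cdots,\qquad\det L=\det A\prod_{i=1}^{nd}\big(\tilde x-a_i(s)\big),
\]
where $L$ is a polynomial in $x$ and $A$ is a constant diagonal matrix with distinct non-zero entries. The coefficients are power series in $\hbar$, holomorphic for $s$ in a disc. The parameters, namely the $a_i(s)$ and the diagonal of $A'$, do not depend on $\hbar$. An elementary transformation is described by the equation
\begin{equation}\label{schles}
L(x,s+\hbar)\,R(x,s)=R(x+\hbar,s)\,L(x,s),\qquad R=xE_{11}+R^{(0)}(s;\hbar),
\end{equation}
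where $R^{(0)}$ is a series of the same kind. The next result is a discrete counterpart of \cite{IMS}, in any rank. As in that article, the second equation of the Lax pair controls the poles.

\begin{corollary}
Let $L$ be a formal solution of \eqref{schles}. Suppose that at $s=s_0$ the $a_i$ are distinct and $L$ is a system in the sense of definition \ref{defsys}. Then its curve has genus $0$ and it is of logarithmic topological type. If $n\geq1$, it is not of topological type.
\end{corollary}
\begin{proof}
At $s=s_0$, the matrix $R_0$ commutes with $L_0$, so $R_0u_0=\rho u_0$ with $\rho\in\C(\Sigma)$. The characteristic polynomial of $R_0$ is a power of the minimal polynomial of $\rho$, and it has degree exactly $1$ in $x$. Hence it is the minimal polynomial, and $\C(\Sigma)=\C(x,\rho)=\C(\rho)$. So the genus is $0$ and $\rho$ separates the points of $\Sigma$.

Let $x(p)\neq\infty$. For $(x,s)$ near $(x(p),s_0)$, let $P$ be the sum of $M$ over the sheets on which the eigenvalue of $R_0$ is close to $\rho(p)$. By \eqref{schles} and lemma \ref{eigen}, $Ru(x,s)$ is proportional to $u(x,s+\hbar)$. Hence $P(x,s+\hbar)R=RP(x,s)$. Lemma \ref{splitting} with $\partial=\hbar\partial_s$ shows that $P$ is holomorphic. At $s=s_0$ it equals $P_p$, so (T3) holds.

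The function $Y$ has no finite pole, and its finite zeros are simple and lie above the distinct points $a_i$. This gives (H1) and (T1). Lemma \ref{infinity} gives (H2) and (T2), because the diagonal of $A'$ does not depend on $\hbar$. Theorem \ref{test} now applies. The last assertion follows from part 2 of theorem \ref{main}.
\end{proof}

\section{Conclusion and outlooks}

For irreducible curves with regular branchpoints, the difference systems reconstructed by the ordinary or the logarithmic recursion are now classified in every rank. We leave the following questions open.
\begin{itemize}
\item The system $\Llog$ is rational in $x$, but its coefficients are formal series in $\hbar$. We have not determined for which curves they can be chosen rational in $\hbar$, as they are in \eqref{iterates}.
\item For curves with multiple points that are not covered by theorem \ref{holonomic}, we have not reduced (T3) to a finite computation.
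\item Reducible curves, and branchpoints at which $dy$ has a zero or a pole, need other local models. The same is true of the extension to other Lie groups proposed in \cite{M}.
\end{itemize}

\end{document}
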